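\documentclass[reqno,12pt,a4paper]{amsart}
\numberwithin{equation}{section}
\allowdisplaybreaks
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gn}{\mathfrak g^{\natural}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rogers--Ramanujan identities for intermediate Lie algebras]{Rogers--Ramanujan identities for the intermediate exceptional Lie algebras and degenerations of minimal $\cW$-algebras}
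\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be of type $D_4$, $E_6$, $E_7$ or $E_8$, and let $\fa$ be the centralizer of a minimal nilpotent element. For $E_8$, this is the intermediate Lie algebra $E_{7+1/2}$. We study the vertex subalgebra generated by $\fa$ in the simple affine vertex algebra of $\fg$ at an arbitrary positive integer level. We show that it is a degeneration of a simple minimal $\cW$-algebra at a non-admissible level.

This gives two identities of Rogers--Ramanujan type for each $\fg$ and each level. The first is a Weyl--Kac formula for the vacuum character of $\fa$. As an application, that character is modular at every level. For $E_{7+1/2}$ at level $\ell$, its central charge is the value $190\ell/(\ell+24)$ predicted by K.~Lee, K.~Sun and H.~Wang.
\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $\ell$, consider the Andrews--Gordon series
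$$
\sum_{n_1\geq\cdots\geq n_\ell\geq0}
\frac{z^{n_1+\cdots+n_\ell}\,q^{n_1^2+\cdots+n_\ell^2}}
{(q)_{n_1-n_2}\cdots(q)_{n_{\ell-1}-n_\ell}(q)_{n_\ell}}.
$$
At $z=1$ and at $z=q$, it equals a theta series divided by $(q)_\infty$ \cite{A}. For $\ell=1$, these are the two Rogers--Ramanujan (RR) identities. The series is the character of the principal subspace of the level $\ell$ vacuum module over $\widehat{\mathfrak{sl}}_2$ \cite{SF}. The two specializations are also characters of the Virasoro minimal model $(2,2\ell+3)$, which accounts for their modularity. At level one, M.~Bershtein, B.~Feigin and A.~Litvinov \cite{BFL} placed this minimal model inside the affine vertex algebra, which they regarded as an \emph{Urod algebra}. K.~Kawasetsu \cite{K24} recovered the resulting character decomposition from exact sequences of free modules.

In this paper, we prove counterparts of both identities, at all levels, for the simply-laced members $D_4,E_6,E_7,E_8$ of the Deligne exceptional series. We obtain them by showing that the analogue of the principal subspace is the associated graded of a $\cW$-algebra.

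We first fix the setting. Let $\fg$ be of one of these four types, with rank $r$, Coxeter number $h$ and highest root $\theta$. Put $\Delta_j=\{\alpha\in\Delta\mid(\alpha,\theta)=j\}$, and let $\gn$ be the semisimple subalgebra with root system $\Delta_0$. The \emph{intermediate Lie algebra} is
$$
\fa=\gn\oplus\bigoplus_{\alpha\in\Delta_{-1}}\CC x_\alpha\oplus\CC x_{-\theta},
$$
the centralizer of $x_{-\theta}$. The role of its dual Coxeter number is played by $g=\frac56h-1$:
$$
\begin{array}{c|cccc}
\fg&D_4&E_6&E_7&E_8\\ \hline
\gn&A_1^3&A_5&D_6&E_7\\
h&6&12&18&30\\
g&4&9&14&24\\
\dim\fa&18&56&99&190
\end{array}
$$
The last column is the algebra $E_{7+1/2}$ of \cite{LM}.

The \emph{intermediate vertex subalgebra} $A_\ell$ is the subalgebra of $L_\ell(\fg)$ generated by the currents of $\fa$. Write $\bar\mu=\mu-\frac12(\mu,\theta)\theta$. Its character is
$$
\chi_\ell(z,q)=\sum_{\mu,d}\dim (A_\ell)_{\mu,d}\;e^{\bar\mu}z^{-(\mu,\theta)}q^d,
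$$
where $\mu$ is the weight and $d$ the degree. It is a series of Andrews--Gordon type (Corollary~\ref{cor:sum}):
\begin{equation}\label{eq:sum}
\chi_\ell(z,q)=\frac1{(q)_\infty^{r-1}}
\sum_{\substack{\beta_1\geq\cdots\geq\beta_\ell\ \text{in }Q\\ (\beta_\ell,\theta)\geq0}}
\frac{\prod_{i=1}^{\ell}e^{-\bar\beta_i}z^{(\beta_i,\theta)}q^{|\beta_i|^2/2}}
{(q)_{\beta_1-\beta_2}\cdots(q)_{\beta_{\ell-1}-\beta_\ell}\,(q)_{(\beta_\ell,\theta)}}.
\end{equation}

Set $\kappa=\ell+g$ and $\lambda=\rho-g\theta$. There is a unique root $\alpha_*$ of height $g$. Define
$$
\Theta_\kappa=\sum_{w\in W}\sum_{\gamma\in Q}\eps(w)\,(\theta,w\alpha_*)\,
e^{\overline{w\lambda+\kappa\gamma}}\,q^{|w\lambda+\kappa\gamma|^2/2\kappa}.
$$
The \emph{first RR identity} (Theorem~\ref{thm:first}) is
\begin{equation}\label{eq:first}
q^{-c/24}\chi_\ell(1,q)=\frac{\Theta_{\ell+g}}{\Theta_g},
\qquad c=\frac{\ell\dim\fa}{\ell+g}.
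\end{equation}
The denominator $\Theta_g$ has a product expansion, so \eqref{eq:first} is a Weyl--Kac formula for the non-reductive algebra $\fa$. The \emph{second RR identity} (Theorem~\ref{thm:second}) is
\begin{equation}\label{eq:second}
\chi_\ell(q^{1/2},q)=\frac1{2R}\sum_{w\in W}\sum_{\gamma\in Q}\eps(w)\bigl(1-(\gamma,\theta)\bigr)
e^{\overline{w\rho+\kappa\gamma}}\,
q^{\frac\kappa2(\gamma,\gamma-\theta)+(w\rho,\gamma)+\frac12(\rho-w\rho,\theta)},
\end{equation}
where
\begin{equation}\label{eq:R}
R=e^{\bar\rho}\,(q)_\infty^{r}\prod_{\alpha\in\Delta_0^+}(e^{-\alpha})_\infty(qe^{\alpha})_\infty
\prod_{\alpha\in\Delta_1}(q^{1/2}e^{\bar\alpha})_\infty.
\end{equation}

The reason for both identities is the following. Put
$$
k_0=g-h=-\tfrac h6-1,\qquad k=k_0+\ell=\kappa-h.
$$
The simple minimal $\cW$-algebra of level $k_0$ is one-dimensional. Hence the Drinfeld--Sokolov reduction of $L_{k_0}(\fg)\otimes L_\ell(\fg)$ is a filtered vertex algebra whose associated graded is $L_\ell(\fg)$. We prove that it contains the simple minimal $\cW$-algebra $\cW_k$, and that
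\begin{equation}\label{eq:deg}
\gr\cW_k=A_\ell
\end{equation}
(Theorems~\ref{thm:deg} and \ref{thm:second}). This leads to \eqref{eq:second}. A second $\cW$-module degenerates to a spectral flow of $A_\ell$ and leads to \eqref{eq:first}.

\subsection{Applications to modular invariance}
The series $q^{-19/60}(1+190q+2831q^2+\cdots)$ appeared in the classification of S.~Mathur, S.~Mukhi and A.~Sen \cite{MMS}. Kawasetsu \cite{K14} identified it with the character of $A_1$ for $\fg=E_8$, and in \cite{K18} he related it to a minimal $\cW$-algebra. Level one was recently studied from three-dimensional field theory in \cite{CGGK}. K.~Lee, K.~Sun and H.~Wang \cite{LSW} postulated affine algebras of $E_{7+1/2}$ at higher levels, with central charge $190\ell/(\ell+24)$, and proposed characters at level two.

By \eqref{eq:first}, the character of $A_\ell$ is modular with exactly this central charge for every $\ell$ (Corollary~\ref{cor:mod}). To our knowledge, neither its modularity nor a theta function formula was known for $\ell\geq2$.

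\subsection{Applications to minimal $\cW$-algebras}
The algebras $\cW_k$ with $k\geq k_0$ are the non-admissible lisse $\cW$-algebras of T.~Arakawa and A.~Moreau \cite{AM}. They are studied further in \cite{ACK,ACKLS}. By \eqref{eq:deg}, the positive series \eqref{eq:sum} at $z=q^{1/2}$ is their vacuum character, and \eqref{eq:second} evaluates it uniformly in $k$.

\subsection{Features and earlier work}
The reduction of a tensor product with an integrable module is the Urod construction of \cite{BFL}. It was developed in general by T.~Arakawa, T.~Creutzig and B.~Feigin \cite{ACF}; see also \cite{ACK}. The new point is that the filtration it induces on the $\cW$-algebra has associated graded exactly $A_\ell$. For this we use the presentation of principal subspaces by M.~Butorac and S.~Ko\v zi\'c \cite{BK}, together with the semi-infinite exhaustion of \cite{SF}.

Character formulas with linear coefficients, like those in Sections~\ref{sec:first} and \ref{sec:second}, were conjectured at negative levels by V.~Kac and M.~Wakimoto \cite{KW18} and proved in \cite{BKK}. Denominator identities for minimal $\cW$-algebras appear in \cite{KMP}. We derive the formulas we need from a difference equation, in the spirit of Kac's proof of the Weyl--Kac formula. We do not treat the remaining members of the Deligne series, or subspaces of non-vacuum modules.

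\subsection{Organization}
Section~\ref{sec:int} proves a freeness property of $A_\ell$ and the formula \eqref{eq:sum}. Section~\ref{sec:W} recalls minimal $\cW$-algebras. The degeneration is constructed in Section~\ref{sec:urod}, and the difference equation is derived in Section~\ref{sec:diff}. The two identities are proved in Sections~\ref{sec:first} and \ref{sec:second}. Two elementary lemmas are deferred to the appendix.

\subsection*{Notations}
We identify the Cartan subalgebra $\fh$ with $\fh^*$, so that roots have square length $2$. The symbols $\Delta$, $Q$, $W$, $\eps$, $\rho$ denote the root system, root lattice, Weyl group, sign character and Weyl vector. We write $\beta\geq\beta'$ if $\beta-\beta'$ is a non-negative combination of the simple roots $\alpha_i$. We set
$$
(x)_\infty=\prod_{n\geq0}(1-xq^n),\qquad (q)_n=\prod_{j=1}^n(1-q^j),\qquad (q)_{\sum n_i\alpha_i}=\prod_i(q)_{n_i}.
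$$
In all four types, $\theta$ is a fundamental weight. We call the corresponding simple root $\alpha_1$. Then $(\beta,\theta)$ is the coefficient of $\alpha_1$ in $\beta$, and $Q^\natural=Q\cap\theta^\perp$ is the root lattice of $\gn$. We put
$$
\fh^\natural=\theta^\perp,\qquad \gamma_0=\theta-\alpha_1\in\Delta_1,\qquad \varpi=\bar\gamma_0=\gamma_0-\theta/2,
$$
so that $|\varpi|^2=3/2$. Each simple factor of $\gn$ has Coxeter number $2g-h$. The two largest exponents of $\fg$ are $h-1$ and $g-1$, so there is exactly one root of each height $g,\dots,h-1$.

\section{Intermediate vertex subalgebras}\label{sec:int}

In this section, $\ell\geq1$. We write $L=L_\ell(\fg)$ and $A=A_\ell$. For a subalgebra $\mathfrak s\subset\fg$, we put $\widehat{\mathfrak s}=\mathfrak s[t,t^{-1}]\oplus\CC K$ and $x(n)=x\otimes t^n$. Thus $A=U(\widehat\fa)\one$.

\subsection{Translations}
Recall from \cite{Kac} that
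\begin{equation}\label{eq:par}
L_{\mu,d}\neq0\quad\Longrightarrow\quad d\geq|\mu|^2/2\ell.
\end{equation}
For $\gamma\in Q$, the affine Weyl group provides an invertible operator $T_\gamma$ on $L$ with
$$
T_\gamma L_{\mu,d}=L_{\mu+\ell\gamma,\;d+(\mu,\gamma)+\ell|\gamma|^2/2},\qquad
T_\gamma x_\alpha(n)T_\gamma^{-1}=\pm x_\alpha(n-(\alpha,\gamma)).
$$
Put $v_\gamma=T_\gamma\one$. Since $T_\gamma$ normalizes $\widehat\fa$, we have $U(\widehat\fa)v_\gamma=T_\gamma A$.

\subsection{Principal subspaces}
Let $\fn\subset\fa$ be the span of the negative root vectors of $\fg$. We use the following theorem, which is stated in \cite{BK} for the positive root vectors.

\begin{theorem}[Butorac--Ko\v zi\'c]\label{thm:BK}
The annihilator of $\one\in L$ in $U(\fn[t,t^{-1}])$ is the left ideal generated by $\fn[t]$ and the coefficients of
$$
\Bigl(\sum_{n<0}x_{-\alpha_i}(n)z^{-n-1}\Bigr)^{\ell+1}\qquad(1\leq i\leq r).
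$$
The character of $U(\widehat\fn)\one$ is
$$
\sum_{\beta_1\geq\cdots\geq\beta_\ell\geq0}
\frac{\prod_i e^{-\beta_i}q^{|\beta_i|^2/2}}
{(q)_{\beta_1-\beta_2}\cdots(q)_{\beta_{\ell-1}-\beta_\ell}(q)_{\beta_\ell}}.
$$
\end{theorem}

\subsection{Freeness}
The next proposition says that $T_\gamma A$ has no relations beyond integrability over $\widehat\gn$. It plays the role of the identification of free modules with lattice principal subspaces in \cite{K24}.

\begin{proposition}\label{prop:free}
Let $\gamma\in Q$. Let $B$ be an $\widehat\fa$-module of level $\ell$ which is integrable over $\widehat\gn$ and generated by a vector $v$. Suppose that $\fh^\natural[t]v\subset\CC v$, and that $x_\alpha(n)v=0$ whenever $x_\alpha\in\fa$ and $n\geq-(\alpha,\gamma)$. Then any homomorphism $\pi:B\to L$ with $\pi(v)=v_\gamma$ is injective.
\end{proposition}

\begin{proof}
After twisting by $T_\gamma$, we may assume $\gamma=0$. Then $\fa[t]v=0$, and $B$ is a smooth module.

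On a smooth integrable module of level $\ell$, we have $x_\alpha(z)^{\ell+1}=0$ for $\alpha\in\Delta_0$ \cite{DLM}. Let $\alpha_2$ be a simple root adjacent to $\alpha_1$. Applying $(\operatorname{ad}x_{-\alpha_1}(0))^{\ell+1}$ to $x_{-\alpha_2}(z)^{\ell+1}=0$ gives $x_{-\alpha_1-\alpha_2}(z)^{\ell+1}=0$. Applying $(\operatorname{ad}x_{\alpha_2}(0))^{\ell+1}$ to this gives $x_{-\alpha_1}(z)^{\ell+1}=0$. Thus $v$ satisfies all the relations of Theorem~\ref{thm:BK}, and $\pi$ is injective on $U(\widehat\fn)v$.

For $\beta\in Q^\natural$, the operator $T_\beta$ is a product of exponentials of real root vectors of $\widehat\gn$. It therefore acts on $B$, commutes with $\pi$ and normalizes $\widehat\fn$. Hence $\pi$ is injective on
$$
B_m=T_{2m\bar\rho}\,U(\widehat\fn)v=U(\widehat\fn)\,T_{2m\bar\rho}\,v\qquad(m\geq0).
$$
The module $U(\widehat\gn)v\cong L_\ell(\gn)$ is the increasing union of the Demazure modules $U(\gn[t])T_{2m\bar\rho}v$. The currents of the positive Borel subalgebra of $\gn$ act on $T_{2m\bar\rho}v$ by scalars, so the $m$-th Demazure module lies in $B_m$. It follows that $B_m\subset B_{m+1}$. Since $U(\widehat\fa)=U(\widehat\fn)U(\widehat\gn)$, we obtain $B=\bigcup_mB_m$, which proves the assertion.
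\end{proof}

\begin{corollary}\label{cor:sum}
Formula \eqref{eq:sum} holds.
\end{corollary}

\begin{proof}
By the last proof, $A$ is the increasing union of the spaces $T_{2m\bar\rho}U(\widehat\fn)\one$. Apply $T_{2m\bar\rho}$ to the character in Theorem~\ref{thm:BK}, and replace each $\beta_i$ by $\beta_i+2m\bar\rho$. The only change in the summand is that $(q)_{\beta_\ell}$ becomes $(q)_{\beta_\ell+2m\bar\rho}$. As $m\to\infty$, this tends to $(q)_\infty^{r-1}(q)_{(\beta_\ell,\theta)}$.
\end{proof}

\section{Minimal $\cW$-algebras}\label{sec:W}

In this section, we recall the facts on quantum Drinfeld--Sokolov reduction that we need. They hold at any level $k\neq-h$.

\subsection{The reduction functor}
For a module $N$ in the category $\mathcal O$ of $\widehat\fg$ at level $k$, let $C(N)$ be the BRST complex attached to $x_{-\theta}$ \cite{KRW,KW04}. It is the tensor product of $N$ with the charged ghosts $\varphi_\alpha,\varphi^\alpha$ $(\alpha\in\Delta_1\cup\{\theta\})$ and the neutral fields $\Phi_\alpha$ $(\alpha\in\Delta_1)$. The differential is the residue of $\sum_\alpha x_\alpha(z)\varphi^\alpha(z)$ plus terms that do not involve $N$. We write $H(N)$ for the zeroth cohomology.

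The complex is graded by $\fh^\natural$ and by an operator $D$. On $N$, this operator is the degree minus $\frac12\theta(0)$. On the other tensor factors, its eigenvalues are non-negative. For a space graded by $\fh^\natural$ and $D$, we write $\ch$ for the generating function of $e^{\bar\mu}q^D$. For example,
$$
\ch A_\ell=\chi_\ell(q^{1/2},q).
$$

\begin{theorem}[Arakawa \cite{Ar}; see also \cite{KRW,KW04}]\label{thm:Ar}
The cohomology of $C(N)$ vanishes outside degree zero, so $H$ is exact. The reduction of an irreducible module is irreducible or zero. It is non-zero if the highest weight does not take a value in $\ZZ_{\geq0}$ on the affine simple coroot. The reduction of a Verma module is a Verma module. Its character is $e^{\bar\mu+\bar\rho}q^{D_0}/R$, where $\mu$ and $D_0$ are the weight and the $D$-eigenvalue of the highest weight vector and $R$ is given by \eqref{eq:R}.
\end{theorem}

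Put $\cW^k=H(V^k(\fg))$, and let $\cW_k$ be its simple quotient. By \cite{AM}, $\cW_{k_0}=\CC$. Since $k_0<0$, Theorem~\ref{thm:Ar} gives
\begin{equation}\label{eq:triv}
H(L_{k_0}(\fg))=\CC.
\end{equation}

\subsection{Generators}\label{sec:gen}
We say that $x\in\fg$ has \emph{charge} $j$ if $[\theta,x]=-jx$. Thus $\fa$ has components of charges $0,1,2$. By \cite[Theorem 4.1]{KW04}, the algebra $\cW^k$ has PBW generators $J^{\{x\}}$, where $x$ runs over a homogeneous basis of $\fa$. If $x$ has charge $j$, then $J^{\{x\}}$ has conformal weight $1+j/2$. It is represented by $J^{(x)}$ plus a differential polynomial in the $\Phi_\alpha$ and the $J^{(y)}$, where $y$ has charge in $[0,j)$. Here $J^{(y)}$ is the current of $y$ plus an expression bilinear in the ghosts.

\section{The Urod filtration}\label{sec:urod}

From now on, $k=k_0+\ell$. In this section, $\ell\geq1$. We let $\widehat\fg$ act diagonally on $L_{k_0}(\fg)\otimes L$ and put
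$$
\cU=H(L_{k_0}(\fg)\otimes L).
$$
The diagonal action induces a vertex algebra homomorphism $\cW^k\to\cU$.

\subsection{The associated graded algebra}
The complex computing $\cU$ is $C(L_{k_0}(\fg))\otimes L$. Let $F_m$ be the subspace in which $\theta(0)$ has eigenvalues at least $-m$ on the factor $L$. This is an increasing filtration of vertex algebras. The part of the differential that involves $L$ maps $F_m$ into $F_{m-1}$. We use the same letter for the induced filtration on $\cU$.

\begin{lemma}\label{lem:gr}
We have $\gr^F\cU\cong L$ as vertex algebras graded by $\fh^\natural$ and $D$. If $x\in\fa$ has charge $j$, then the image of $J^{\{x\}}$ lies in $F_j\cU$ and has symbol $x(-1)\one$.
\end{lemma}

\begin{proof}
The eigenvalues of $D$ on $C(L_{k_0}(\fg))$ are non-negative. By \eqref{eq:par}, the sum of the eigenspaces of $D$ on $L$ below any bound is finite-dimensional. So the filtration is finite on each eigenspace of $D$. By Theorem~\ref{thm:Ar} and \eqref{eq:triv}, the associated graded complex has cohomology $L$, concentrated in degree zero. The spectral sequence degenerates, which gives the first assertion.

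Let $j>0$, and consider a monomial in $J^{\{x\}}-J^{(x)}$. If $j=1$, its factors $J^{(y)}$ have charge $0$. If $j=2$, at most one of them has charge $1$, because the total conformal weight is $2$. In both cases the monomial lies in $F_{j-1}$. Hence the symbol of $J^{\{x\}}$ is $x(-1)\one$.

If $j=0$, then $J^{\{x\}}$ is the sum of the current of $x$ on $L$ and the generator $J^{\{x\}}$ of level $k_0$. The latter vanishes in cohomology by \eqref{eq:triv}.
\end{proof}

Define the charge of a PBW monomial of $\cW^k$ as the sum of the charges of its factors. Let $x,y\in\fa$ have charges $j,j'$. For $n\geq0$, the element $J^{\{x\}}_{(n)}J^{\{y\}}$ has conformal weight $1-n+(j+j')/2$. A monomial with $s$ factors and charge $m$ has weight at least $s+m/2$. So only monomials of charge at most $j+j'$ occur. Equality requires either $n=0$ and a single generator, or $n=1$ and $j=j'=0$. Lemma~\ref{lem:gr} identifies these terms, and we obtain
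\begin{equation}\label{eq:comm}
[J^{\{x\}}_{(m)},J^{\{y\}}_{(n)}]=J^{\{[x,y]\}}_{(m+n)}+m\ell(x,y)\delta_{m+n,0}+\cdots,
\end{equation}
where the dots stand for modes of monomials of charge less than $j+j'$.

In particular, $\widehat\gn$ acts on $\cU$ at level $\ell$. By \eqref{eq:par}, the weights of $\cU$ satisfy $D\geq|\bar\mu|^2/2\ell-\ell/4$. Real root vectors therefore act locally nilpotently, so \emph{$\cU$ is integrable over $\widehat\gn$}.

\subsection{The degeneration}
Consider the second grading $D'=D-\varpi(0)$. On $L$, it is the degree minus $\gamma_0(0)$, and $T_{\gamma_0}$ maps $L_{\mu,d}$ into its eigenspace of eigenvalue $d-\ell$. So the lowest eigenvalue of $D'$ on $L$ is $-\ell$, with eigenspace $\CC v_{\gamma_0}$. By Lemma~\ref{lem:gr}, the lowest eigenspace of $D'$ on $\cU$ is spanned by a vector $\tilde v$ with symbol $v_{\gamma_0}$.

\begin{theorem}\label{thm:deg}
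Inside $\gr^F\cU=L$, we have
$$
\gr^F(\cW^k\one)=A,\qquad \gr^F(\cW^k\tilde v)=T_{\gamma_0}A.
$$
\end{theorem}

\begin{proof}
Let $(u,\gamma)$ be $(\one,0)$ or $(\tilde v,\gamma_0)$, and put $M=\cW^ku$. Let $G_mM$ be the span of the vectors
$$
J^{\{x_1\}}_{(n_1)}\cdots J^{\{x_s\}}_{(n_s)}u\qquad(n_i\in\ZZ)
$$
in which the charges of the $x_i$ add up to at most $m$. By \eqref{eq:comm}, $B=\gr^GM$ is an $\widehat\fa$-module of level $\ell$ generated by $u$. It is integrable over $\widehat\gn$, since each $G_mM$ is a $\widehat\gn$-submodule of $\cU$. By Lemma~\ref{lem:gr}, taking symbols defines a homomorphism $\pi:B\to L$ with $\pi(u)=v_\gamma$. Its image is $T_\gamma A$, and this is contained in $\gr^FM$.

We check the remaining hypotheses of Proposition~\ref{prop:free}. They are clear for $u=\one$, so let $u=\tilde v$. If $x\in\fa$ has $\fh$-weight $\alpha$, then $J^{\{x\}}_{(n)}$ has $D'$-degree $-n-(\alpha,\gamma_0)$. For $n>-(\alpha,\gamma_0)$, it kills $\tilde v$. For $n=-(\alpha,\gamma_0)$, it preserves the line $\CC\tilde v\subset G_0M$. In the latter case, if $x$ has positive charge, then $x(n)u=0$ in $\gr^GM$. If $\alpha\in\Delta_0$, then $x(n)u=0$ because $x(n)$ changes the $\fh^\natural$-weight.

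Hence $\pi$ is injective. The spaces $B$ and $\gr^FM$ both have the character of $M$, so $\pi(B)=\gr^FM$.
\end{proof}

\section{A difference equation for the numerators}\label{sec:diff}

In this section, we allow $\ell=0$, in which case $L=\cU=\CC$. We put
$$
E(\nu)=\frac{|\nu-\kappa\theta/2|^2}{2\kappa},\qquad
[\nu]=e^{\bar\nu}q^{E(\nu)},\qquad
s_0\nu=s_\theta\nu+\kappa\theta.
$$
Note that $[\nu]=[\nu']$ if and only if $\nu'\in\{\nu,s_0\nu\}$.

Consider a highest weight submodule of $L_{k_0}(\fg)\otimes L$ whose highest weight vector has $\fh$-weight $\nu_0-\rho$ and $D$-eigenvalue $0$. Let $N$ be a subquotient of it. Since $\kappa>0$, the linkage principle \cite{KK} expresses the character of $N$ as an integral combination of characters of Verma modules. Their highest weights have finite parts $\nu-\rho$, with $\nu$ in
$$
\Omega=W\nu_0+\kappa Q.
$$
Their $D$-eigenvalues are $E(\nu)-E(\nu_0)$, by the Casimir operator. Let $a(\nu)$ be the coefficient belonging to $\nu$. Since $N$ is integrable over $\fg$, we have
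\begin{equation}\label{eq:anti}
a(w\nu)=\eps(w)a(\nu)\qquad(w\in W).
\end{equation}
Only finitely many $\nu\in\Omega$ have $E(\nu)$ below a given bound. Hence Theorem~\ref{thm:Ar} gives
\begin{equation}\label{eq:num}
q^{E(\nu_0)}R\,\ch H(N)=\sum_{\nu\in\Omega}a(\nu)[\nu]=\frac12\sum_{\nu\in\Omega}b(\nu)[\nu],
\end{equation}
where
$$
b(\nu)=a(\nu)+a(s_0\nu)=a(\nu)-a(\nu-\kappa\theta).
$$
The function $b$ is invariant under $s_0$, so it is determined by the series \eqref{eq:num}.

\begin{proposition}\label{prop:diff}
For each $\nu\in\Omega$, there are $c_0,c_2\in\CC$ and $\xi\in\fh$ such that
$$
a(\nu+\kappa\gamma)=c_0+(\xi,\gamma)+c_2|\gamma|^2\qquad(\gamma\in Q).
$$
\end{proposition}

\begin{proof}
For $\beta\in\Delta_0$, define the translation of level $m$ by
$$
t^{(m)}_\beta(e^\mu q^d)=e^{\mu+m\beta}q^{d+(\mu,\beta)+m}.
$$
The module $H(N)$ is a subquotient of $\cU$, so it is integrable over $\widehat\gn$. Its character is therefore invariant under $t_\beta^{(\ell)}$. By Lemma~\ref{lem:R}, $R$ is invariant under $t_\beta^{(g)}$. Hence \eqref{eq:num} is invariant under $t_\beta^{(\kappa)}$, which sends $[\nu]$ to $[\nu+\kappa\beta]$. This translation commutes with $s_0$, so $b(\nu+\kappa\beta)=b(\nu)$.

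Thus $a$ is killed by the product of the difference operators with steps $\kappa\theta$ and $\kappa\beta$. By \eqref{eq:anti}, the same holds for every pair of orthogonal roots. Lemma~\ref{lem:poly} completes the proof.
\end{proof}

We record one consequence. Suppose that a function of the form in Proposition~\ref{prop:diff} changes sign under an affine reflection. Then $c_2=0$, and the function is a multiple of the equation of the mirror.

\section{The first RR identity}\label{sec:first}

\subsection{The weight $\lambda$}
Recall that $\lambda=\rho-g\theta$. For $\alpha\in\Delta_0^+$, we have $0<(\lambda,\alpha)<2g-h$. For $\alpha\in\Delta_1$, the number $(\lambda,\alpha)$ is the height of $\alpha$ minus $g$. Finally, $(\lambda,\theta)=h-1-2g$. It follows that
$$
|(\lambda,\alpha)|<g\quad(\alpha\in\Delta),
$$
that $\alpha_*\in\Delta_1$, and that $\pm\alpha_*$ are the only roots orthogonal to $\lambda$.

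Hence the stabilizer of $\lambda$ in $W\ltimes\kappa Q$ is $\{1,s_{\alpha_*}\}$. Moreover, $\lambda$ lies in the interior of the Voronoi cell of $\kappa Q$, whose walls are given by the roots. Therefore $|w\lambda+\kappa\gamma|>|\lambda|$ for $\gamma\neq0$, and
\begin{equation}\label{eq:lead}
\Theta'_\kappa:=q^{-|\lambda|^2/2\kappa}\,\Theta_\kappa=\Theta^0+O(q),\qquad
\Theta^0=\sum_{w\in W}\eps(w)(\theta,w\alpha_*)e^{\overline{w\lambda}}.
\end{equation}
The elements of $W$ that give the same exponential as $w$ are $w$, $ws_{\alpha_*}$, $s_\theta w$ and $s_\theta ws_{\alpha_*}$. They all have the same coefficient, so $\Theta^0\neq0$.

The values of $|\lambda|^2$ in the four types are $6$, $42$, $231/2$ and $380$. In each case,
\begin{equation}\label{eq:strange}
|\lambda|^2/2g=\dim\fa/24.
\end{equation}

\subsection{The identity}

\begin{theorem}\label{thm:first}
Identity \eqref{eq:first} holds for every $\ell\geq1$. Its denominator is
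\begin{equation}\label{eq:den}
\Theta_g=q^{\dim\fa/24}\,\Theta^0\prod_{\mu}(qe^{\mu})_\infty,
\end{equation}
where $\mu$ runs over the $\fh^\natural$-weights of $\fa$, counted with multiplicity.
\end{theorem}

\begin{proof}
We allow $\ell=0$ at first. For $0\leq j\leq\ell$, the vectors
$$
x_\theta(-1)^j\one\otimes x_\theta(-1)^{\ell-j}\one\in L_{k_0}(\fg)\otimes L
$$
are linearly independent and are killed by the positive root vectors of $\fg$. The operator $x_{-\theta}(1)$ maps their span to a space of dimension at most $\ell$. So their span contains a highest weight vector. It has $\fh$-weight $\ell\theta$ and $D$-eigenvalue $0$. Let $N$ be the submodule it generates, and put $M=H(N)\subset\cU$.

We apply Section~\ref{sec:diff} with $\nu_0=\rho+\ell\theta=\lambda+\kappa\theta$. By \eqref{eq:anti}, the function $\gamma\mapsto a(\lambda+\kappa\gamma)$ changes sign under $s_{\alpha_*}$. By Proposition~\ref{prop:diff}, it is a multiple of $(\alpha_*,\gamma)$. Since $a(\nu_0)=1=(\alpha_*,\theta)$, it equals $(\alpha_*,\gamma)$. It follows that
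$$
b(w\lambda+\kappa\gamma)=\eps(w)(\theta,w\alpha_*).
$$
Each point of $\Omega$ comes from two pairs $(w,\gamma)$, so \eqref{eq:num} reads
\begin{equation}\label{eq:M}
q^{E(\nu_0)}R\,\ch M=\frac14\sum_{w,\gamma}\eps(w)(\theta,w\alpha_*)[w\lambda+\kappa\gamma].
\end{equation}

We now pass from $D$ to $D'$ by the substitution $\tau(e^\mu q^d)=e^\mu q^{d-(\mu,\varpi)}$. We have
$$
\tau[\nu]=e^{\bar\nu}q^{|\nu-\kappa\gamma_0|^2/2\kappa-3\kappa/4},\qquad
E(\nu_0)=\frac{|\lambda|^2}{2\kappa}+\frac{(\lambda,\theta)}2+\frac\kappa4.
$$
Apply $\tau$ to \eqref{eq:M} and replace $\gamma$ by $\gamma+\gamma_0$. This gives
\begin{equation}\label{eq:tau}
\tau R\cdot\tau\ch M=\tfrac14\,e^{\kappa\varpi}q^{-\kappa-(\lambda,\theta)/2}\,\Theta'_\kappa.
\end{equation}
For $\ell=0$, we have $M=\CC$, so \eqref{eq:tau} computes $\tau R$. Dividing by this case, we obtain
\begin{equation}\label{eq:ratio}
\tau\ch M=e^{\ell\varpi}q^{-\ell}\,\Theta'_\kappa/\Theta'_g.
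\end{equation}

Let $\ell\geq1$. By \eqref{eq:lead} and \eqref{eq:ratio}, the eigenvalue $-\ell$ of $D'$ occurs in $M$. Hence $\tilde v\in M$. The space $T_{\gamma_0}A$ contains $x_{-\gamma_0}(1)^\ell v_{\gamma_0}$, which is a non-zero multiple of $\one$. By Theorem~\ref{thm:deg}, $\cW^k\tilde v$ therefore contains a non-zero vector on which $\fh^\natural$ and $D$ vanish. By Theorem~\ref{thm:Ar}, $M$ is a highest weight module with exactly this highest weight. So $M=\cW^k\tilde v$, and Theorem~\ref{thm:deg} gives
$$
\tau\ch M=\tau\ch(T_{\gamma_0}A)=e^{\ell\varpi}q^{-\ell}\chi_\ell(1,q).
$$
Comparing with \eqref{eq:ratio} and using \eqref{eq:strange}, we obtain \eqref{eq:first}.

It remains to prove \eqref{eq:den}. For $\alpha\in\Delta_0^+$, we have $(\alpha,\varpi)\in\{0,1\}$. For $\alpha\in\Delta_1$, we have $(\alpha,\varpi)\in\{\pm\frac12,\pm\frac32\}$. Applying $\tau$ to \eqref{eq:R} factor by factor, we see that $\tau R$ is the product of a power of $q$, a Laurent polynomial independent of $q$, and $\prod_\mu(qe^\mu)_\infty$. Now use \eqref{eq:tau} with $\ell=0$, and compare the lowest terms by \eqref{eq:lead}.
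\end{proof}

\begin{corollary}\label{cor:mod}
For every $\ell\geq1$, the series $q^{-c/24}\chi_\ell(1,q)$ transforms as a Jacobi form of weight $0$ and index $\ell$ under a congruence subgroup. In particular, $q^{-c/24}\sum_d\dim(A_\ell)_d\,q^d$ is a modular function.
\end{corollary}

\begin{proof}
The series $\Theta_\kappa$ is a linear combination of theta functions of cosets of $\kappa Q$, restricted to $\fh^\natural$. It has weight $r/2$ and index $\kappa$. So the quotient \eqref{eq:first} has weight $0$ and index $\ell$. It is holomorphic for $0<|q|<1$, because $\chi_\ell$ is dominated by the character of $L$. We may therefore set all $e^{\bar\mu}$ equal to $1$.
\end{proof}

\section{The second RR identity}\label{sec:second}

\begin{theorem}\label{thm:second}
For every $\ell\geq1$, the image of $\cW^k$ in $\cU$ is the simple algebra $\cW_k$. Thus $\gr^F\cW_k=A_\ell$. Its character $\chi_\ell(q^{1/2},q)$ is given by \eqref{eq:second}.
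\end{theorem}

\begin{proof}
Let $N_0=U(\widehat\fg)(\one\otimes\one)$. By exactness, $H(N_0)$ is the image of $\cW^k$. By Theorem~\ref{thm:deg}, its character is $\ch A$. Let $N$ be any subquotient of $N_0$. We apply Section~\ref{sec:diff} with $\nu_0=\rho$, and put $f(\gamma)=a(\rho+\kappa\gamma)$. We claim that the right-hand side of \eqref{eq:num} is a scalar multiple of
\begin{equation}\label{eq:X}
X=-\frac12\sum_{w,\gamma}\eps(w)|\gamma|^2\,[w\rho+\kappa\gamma]
=\frac12\sum_{w,\gamma}\eps(w)\bigl(1-(\gamma,\theta)\bigr)[w\rho+\kappa\gamma].
\end{equation}
The second equality follows by averaging over $(w,\gamma)\mapsto(s_\theta w,s_\theta\gamma+\theta)$.

\smallskip
\emph{Case 1: $\kappa\leq h-1$.}
Let $\alpha$ be the root of height $\kappa$. The stabilizer of $\rho$ in $W\ltimes\kappa Q$ has order two. Put $\gamma'=s_\alpha\gamma-\alpha$, so that $s_\alpha(\rho+\kappa\gamma)=\rho+\kappa\gamma'$. Then $f(\gamma')=-f(\gamma)$, and Proposition~\ref{prop:diff} gives
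$$
f(\gamma)=a(\rho)\bigl(1+(\alpha,\gamma)\bigr)=\tfrac12\,a(\rho)\bigl(|\gamma'|^2-|\gamma|^2\bigr).
$$
Hence
$$
\sum_\nu a(\nu)[\nu]=\frac12\sum_{w,\gamma}\eps(w)f(\gamma)\,[w(\rho+\kappa\gamma)]=a(\rho)X.
$$
For $N=N_0$, the scalar $a(\rho)$ is $1$.

\smallskip
\emph{Case 2: $\kappa\geq h$.}
The stabilizer of $\rho$ is now trivial. Write $f(\gamma)=c_0+(\xi,\gamma)+c_2|\gamma|^2$. We show that $\xi=0$ by comparing $D'$-degrees, where $e^\mu q^d$ has $D'$-degree $d-(\mu,\varpi)$.

A creation operator $x_\alpha(-n)$ of $A$ has $D'$-degree $n-(\alpha,\gamma_0)$. This is non-negative, because $\alpha\neq\gamma_0$. So every monomial of $\ch H(N)$ has non-negative $D'$-degree. In \eqref{eq:R}, the factor $e^{\bar\rho}$ has $D'$-degree $-(h-3)/2$. The only binomial factor containing a term of negative degree is $1-q^{1/2}e^{\varpi}$, where the degree is $-1$. Thus every monomial of $R\ch H(N)$ has $D'$-degree at least $-(h-1)/2$.

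On the other hand, for every $w\in W$, the monomial $q^{-E(\rho)}[w\rho+\kappa\gamma_0]$ has $D'$-degree
$$
\frac{h-1}2-\kappa<-\frac{h-1}2.
$$
Its coefficient in \eqref{eq:num} must vanish. Since $\gamma_0$ and $\gamma_0-\theta$ are both roots, this gives
$$
0=b(w\rho+\kappa\gamma_0)=\eps(w)(\xi,w^{-1}\theta)\qquad(w\in W).
$$
Hence $\xi=0$. The constant $c_0$ does not contribute to $b$, so \eqref{eq:num} equals $-2c_2X$. The coefficient of $[\rho]$ in $X$ is $1$, and the part of $A$ with $D=0$ is $\CC\one$. So for $N=N_0$ the scalar is again $1$.

\smallskip
This proves the claim. It also shows that $\ch A=q^{-E(\rho)}X/R$, which is \eqref{eq:second}.

Finally, choose an irreducible subquotient $N$ of $N_0$ with $H(N)\neq0$. By the claim, $\ch H(N)$ is a non-zero multiple of $\ch A$. The multiple is a positive integer, since it is the dimension of the part of $H(N)$ with $D=0$. As $H(N)$ is a subquotient of $H(N_0)$, the two modules coincide. By Theorem~\ref{thm:Ar}, $H(N_0)$ is irreducible, so it is $\cW_k$.
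\end{proof}

\begin{corollary}
If $\ell\leq h/6$, then $\chi_\ell(q^{1/2},q)$, multiplied by a suitable power of $q$, also transforms as a Jacobi form of weight $0$ under a congruence subgroup.
\end{corollary}

\begin{proof}
The hypothesis places us in Case 1. There $b(w\rho+\kappa\gamma)=\eps(w)(\theta,w\alpha)$ does not depend on $\gamma$. So $X$ is a linear combination of theta functions of weight $r/2$. By the Jacobi triple product identity, $R$ has the same weight up to a power of $q$. We conclude as in Corollary~\ref{cor:mod}.
\end{proof}

For $E_8$, this is the range $\ell\leq5$ singled out in \cite{LSW}.

\appendix
\section{Proofs}

\begin{lemma}\label{lem:R}
For $\beta\in\Delta_0$, the product $R$ is invariant under $t_\beta^{(g)}$.
\end{lemma}

\begin{proof}
Up to a power of $(q)_\infty$, the product $R$ is the affine Weyl denominator of $\gn$ times
$$
S=\prod_{\alpha\in\Delta_1}(q^{1/2}e^{\bar\alpha})_\infty.
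$$
The affine Weyl denominator is invariant under $t_\beta^{(2g-h)}$. It remains to show that $S$ is invariant under $t_\beta^{(h-g)}$.

Let $I=\{\alpha\in\Delta_1\mid(\alpha,\beta)=1\}$ and $n=|I|$. The involution $\alpha\mapsto\theta-\alpha$ of $\Delta_1$ changes the sign of $\bar\alpha$. The sum of $(\alpha,\beta)^2$ equals $4h$ over $\Delta$, equals $4(2g-h)$ over $\Delta_0$, and equals $2n$ over each of $\Delta_{\pm1}$. So $n=2(h-g)$.

The vector $\sum_{\alpha\in\Delta_1}(\alpha,\beta)\bar\alpha=2\sum_{\alpha\in I}\bar\alpha$ changes sign under $s_\beta$, so it is a multiple of $\beta$. Pairing it with $\beta$, we find $\sum_{\alpha\in I}\bar\alpha=(h-g)\beta$.

For $\alpha\in I$, the substitution $e^\mu\mapsto e^\mu q^{(\mu,\beta)}$ multiplies $(q^{1/2}e^{\bar\alpha})_\infty(q^{1/2}e^{-\bar\alpha})_\infty$ by $-q^{-1/2}e^{-\bar\alpha}$. It fixes the other factors of $S$. Since $n$ is even, it multiplies $S$ by $q^{-(h-g)}e^{-(h-g)\beta}$, as required.
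\end{proof}

For a function $f$ on $Q$, put $\nabla_\alpha f(\gamma)=f(\gamma+\alpha)-f(\gamma)$.

\begin{lemma}\label{lem:poly}
Suppose that $f:Q\to\CC$ satisfies $\nabla_\alpha\nabla_\beta f=0$ for all orthogonal roots $\alpha,\beta$. Then $f(\gamma)=c_0+(\xi,\gamma)+c_2|\gamma|^2$ for some $c_0,c_2\in\CC$ and $\xi\in\fh$.
\end{lemma}

\begin{proof}
The lattice $Q\cap\theta^\perp$ is spanned by roots, and $W$ is transitive on $\Delta$. So for every root $\alpha$, there is a function $f_\alpha$ on $\ZZ$ such that $\nabla_\alpha f(\gamma)=f_\alpha((\gamma,\alpha))$.

Let $\alpha,\beta$ be adjacent simple roots. Computing $\nabla_\alpha\nabla_\beta f(\gamma)$ in two ways gives
$$
f_\alpha(m-1)-f_\alpha(m)=f_\beta(n-1)-f_\beta(n),\qquad m=(\gamma,\alpha),\quad n=(\gamma,\beta).
$$
Some third simple root is adjacent to exactly one of $\alpha$ and $\beta$, so $(m,n)$ takes every value in $\ZZ^2$. Hence $f_\alpha$ and $f_\beta$ are affine functions with the same slope.

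The Dynkin diagram is connected, so all the $f_{\alpha_i}$ have a common slope $2c_2$. The function $f(\gamma)-c_2|\gamma|^2$ then has constant differences along every simple root, and is therefore affine.
\end{proof}

\end{document}
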